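\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:}\ }
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\pfstep}{\noindent{\bf Proof. Step 1:}\ }
\newcommand{\epf}{\ $\blacksquare$\medskip}

\begin{document}

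\begin{center}
{\LARGE\bf The Toeplitz algebra of a homogeneous\\[2mm]
variety is not a topological invariant}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Davidson, Ramsey and Shalit asked whether the Toeplitz $C^*$-algebra of a
homogeneous variety in $\C^d$ is determined by the topology of the variety.
We show that the answer is yes if and only if $d\leq 3$. The number of
Toeplitz algebras with a given link is finite but unbounded for $d=4$, and
can be infinite for $d\geq 5$.
\end{abstract}

\tableofcontents

\section{Introduction}

Every homogeneous variety $V\subset\C^d$ has a Toeplitz algebra $\T_V$, the
$C^*$-algebra generated by Arveson's $d$-shift \cite{Arv1} compressed to the
orthogonal complement of the ideal of $V$. In 2011, Davidson, Ramsey and
Shalit \cite{DRS} proved that the non-selfadjoint algebra generated by the
same operators, taken up to isometric isomorphism, remembers $V$ up to a
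unitary map. For the $C^*$-algebra they found a connection with topology.
Granted Arveson's essential normality conjecture \cite{Arv2}, an isomorphism
$\T_V\cong\T_W$ makes the links of $V$ and $W$ homeomorphic, and hence also
$V$ and $W$. They asked whether, conversely, the topology of $V$ determines
$\T_V$, and showed that it does when $d=2$ (\cite[Section 10]{DRS}).

Arveson's conjecture was proved by Guo and Wang \cite{GW} for $d\leq3$ and
for hypersurfaces, and by Engli\v s and Eschmeier \cite{EE} for varieties
which are smooth away from the origin. The general case is the subject of
recent papers by Bruce and Dor-On \cite{BD} and by Ding, Fang and Tang
\cite{DFT}. Thus $\T_V$ is an extension of the algebra of continuous functions
on the link by the compact operators, and it has a class in the K-homology of
the link. Douglas \cite{Dou} proposed that this is a fundamental class; see
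\cite{DTY} for a class of complete intersections. What remains is to decide
when a homeomorphism of links can be chosen to match these classes.

We answer the question of Davidson, Ramsey and Shalit for every $d$
(Theorem \ref{main}). The answer is positive for $d\leq3$. It is negative
for $d=4$: the cones over the twisted cubic and over the cuspidal plane cubic
are homeomorphic, but their Toeplitz algebras are not isomorphic. In $\C^4$
each link carries finitely many Toeplitz algebras, with no uniform bound. In
$\C^5$ the link $S^2\times S^3$ carries infinitely many, and in $\C^6$ this
happens for isolated singularities which are ambient bi-Lipschitz equivalent.

Along the way we classify the Toeplitz algebras in two cases. For cones over
reduced curves, the only invariant beyond the topology is
$\pm\chi(\calo)$ modulo the degree (Theorem \ref{curves}). For cones over
smooth simply connected surfaces with primitive hyperplane class, it is the
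divisibility of the canonical class modulo the hyperplane class
(Theorem \ref{surfaces}). In both cases we compute the fundamental class
and then determine its orbit under homeomorphisms, using the topology of
Seifert 3-manifolds in the first case and Barden's theorem in the second.

\section{Toeplitz extensions}

By a {\bf cone} we mean the zero set $V\subset\C^d$, of positive dimension, of
a radical homogeneous ideal $I\subset\C[x]=\C[x_1,\dots,x_d]$. It may be
reducible. We write $X\subset\PP^{d-1}$ for its reduced base,
$L=V\cap S^{2d-1}$ for its {\bf link}, and $\pi$ for the projection from
$V^\times=V\setminus\{0\}=L\times\R_{>0}$ to $X$. The corresponding objects
for a second cone $V'$ carry primes.

\begin{definition}
The Drury--Arveson space is the completion of $\C[x]$ in which the monomials
are orthogonal and $\|x^\beta\|^2=\beta!/|\beta|!$. Let $F$ be the orthogonal
complement of $I$, and $S_j$ the compression to $F$ of multiplication by
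$x_j$. The {\bf Toeplitz algebra} of $V$ is $\T_V=C^*(1,S_1,\dots,S_d)$.
\end{definition}

The space $F$ is the orthogonal sum of the graded pieces of $R=\C[x]/I$, and
$S_j$ acts on $R\subset F$ as multiplication by $x_j$. Moreover
$\sum S_jS_j^*\leq1$. The algebra $\T_V$ does not change under the inclusion
$\C^d\subset\C^{d+1}$, so two cones may always be placed in the same space.

\begin{theorem}[\cite{GW,EE,BD,DFT}]\label{AD}
The algebra $\T_V$ contains the compact operators $\K$, and $S_j\mapsto x_j$
induces an isomorphism $\T_V/\K\cong C(L)$.
\end{theorem}

For $z\in\C^d$, let $\mathsf K(z)$ be the Koszul complex
$F\otimes\Lambda^\bullet\C^d$ with differential
$\partial_z=\sum_j(S_j-z_j)\otimes\iota_j$, where the $\iota_j$ are the
contractions. By Theorem \ref{AD}, it is a Fredholm complex for $z\notin L$.

We use the theory of Brown, Douglas and Fillmore \cite{BDF} in the following
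form. The unital embeddings of $C(L)$ in the Calkin algebra, up to unitary
equivalence, form a group naturally isomorphic to $K_1(L)$. Let
$\tau_V\in K_1(L)$ be the class given by Theorem \ref{AD}. Alexander duality
$K_1(L)\cong\widetilde K^0(\C^d\setminus L)$ is the slant product with the
Bott class, so it sends $\tau_V$ to the index of the family
$\partial_z+\partial_z^*$, that is, to the index of the family
$\mathsf K(z)$ (\cite{BDF}, \cite{KKS}).

We also use the homomorphism $\alpha$ of Baum, Fulton and MacPherson
\cite{BFM}. It goes from the Grothendieck group of coherent sheaves on a
quasi-projective variety $Z$ to the locally finite K-homology
$K_0^{\rm lf}(Z)$, and has the following properties.
\begin{itemize}
\item[(i)] It commutes with proper push-forward, with restriction to Zariski
open sets, and with multiplication by algebraic vector bundles.
\item[(ii)] For $Z$ smooth, $\alpha(\calo_Z)$ is the K-orientation given by
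the complex structure. Its Chern character is Poincar\'e dual to the Todd
class $1+\frac12c_1(Z)+\cdots$.
\item[(iii)] For $Z$ closed in $\C^d$, the class $\alpha(\calo_Z)$ is
Alexander dual to the class in $K^0(\C^d,\C^d\setminus Z)$ of a finite free
resolution of $\calo_Z$.
\end{itemize}

\begin{definition}
The {\bf fundamental class} of a cone $V$ is
\[
[V]=\alpha(\calo_{V^\times})\in K_0^{\rm lf}(L\times\R_{>0})=K_1(L).
\]
\end{definition}

The next statement is the identification proposed in \cite{Dou}. We claim no
novelty for it, and include a proof because we need it integrally and for
singular links. Comparing Koszul complexes of operators with coherent sheaves
in this way goes back to Levy \cite{Lev}.

\begin{proposition}\label{index}
We have $\tau_V=\pm[V]$, with a sign depending at most on $d$.
\end{proposition}

\pfstep
Let $B$ be the open unit ball and $D=V\cap\overline B$. For any polynomial
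$p$, the operator $p(S)-p(z)$ is null-homotopic on $\mathsf K(z)$. If
$z\notin D$, this operator is invertible for some $p$. Indeed, for
$z\notin V$ take $p\in I$ with $p(z)\neq0$. For $|z|>1$ take
$p(x)=\langle x,z\rangle$, so that $\|p(S)\|\leq|z|<p(z)$. Therefore
$\mathsf K(z)$ is exact outside $D$, and the family defines (\cite{Seg}) a
class
\[
\kappa\in K^0(\C^d\setminus L,\C^d\setminus D)=K^0(B,B\setminus V),
\]
whose image in $\widetilde K^0(\C^d\setminus L)$ is dual to $\tau_V$.

Up to sign, duality identifies the map forgetting supports with the boundary
map $K_0^{\rm lf}(V\cap B)=K_0(D,L)\to K_1(L)$. This boundary map is
restriction to the complement of the vertex, followed by the suspension
isomorphism. By (i) and (iii), it is enough to show that $\kappa$ is the class
of a finite free resolution $P$ of $R$ over $\C[z]$. Since $V$ is a cone, we
may check this on an arbitrarily small ball around $0$.

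\step2
The elements $x_j-z_j$ form a regular sequence in $R[z]$. Their Koszul complex
$R[z]\otimes\Lambda^\bullet\C^d$ is therefore another free
$\C[z]$-resolution of $R$. Choose a $\C[z]$-linear homotopy equivalence from
$P$ to this complex. Evaluating at $z$, we get chain maps
\[
P(z)\longrightarrow (R\otimes\Lambda^\bullet\C^d,\partial_z)
\subset\mathsf K(z)
\]
depending polynomially on $z$. The first arrow is a homotopy equivalence.

The complex $\mathsf K(0)$ is Fredholm, and it is the orthogonal sum of the
finite-dimensional graded pieces of
$(R\otimes\Lambda^\bullet\C^d,\partial_0)$. Its homology is thus the sum of
the homologies of finitely many of these pieces, and the other pieces are
exact. Hence $P(0)\to\mathsf K(0)$ is a quasi-isomorphism. Exactness of a
finite complex of Hilbert spaces is an open condition, so the mapping cone of
$P(z)\to\mathsf K(z)$ is exact for all small $z$. This gives $\kappa=[P]$
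near $0$.
\epf

\begin{corollary}\label{criterion}
The algebras $\T_V$ and $\T_{V'}$ are isomorphic if and only if there is a
homeomorphism $h:L\to L'$ with $h_*[V]=[V']$.
\end{corollary}

\pf
The ideal $\K$ is the smallest non-zero closed ideal of each algebra. An
isomorphism preserves it, so it is implemented by a unitary, and it induces a
homeomorphism $h$ with $h_*\tau_V=\tau_{V'}$. Conversely, given such an $h$,
some unitary carries the image of $\T_V$ in the Calkin algebra to that of
$\T_{V'}$. Both algebras contain $\K$, so this unitary carries $\T_V$ to
$\T_{V'}$. Now apply Proposition \ref{index}.
\epf

\section{Cones over curves}

In this section $\dim X\leq1$. Let $X_i$ be the one-dimensional irreducible
components of $X$, $m_i$ their degrees, and $\widetilde X_i$ their
normalizations, of genus $g_i$. Pulling back $L$ gives circle bundles
$\widetilde L_i\to\widetilde X_i$ with
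\begin{equation}\label{H1}
H_1(\widetilde L_i;\Z)\cong\Z^{2g_i}\oplus\Z/m_i .
\end{equation}

\begin{definition}
The {\bf type} of $X$ consists of the number of its isolated points, the set
of the $X_i$ labelled by $(g_i,m_i)$, the set of points with at least two
branches, and the number of branches of each $X_i$ at each such point.
For a connected curve $Z\subset X$, let $m(Z)$ be the greatest common divisor
of the degrees of its irreducible components.
\end{definition}

An isomorphism of types matches the one-dimensional connected components and
preserves the numbers $m(Z)$.

\begin{lemma}\label{type}
A homeomorphism $L\to L'$ induces an isomorphism of types, and lifts to
homeomorphisms $\widetilde L_i\to\widetilde L_i'$. If $V$ and $V'$ are
homeomorphic, then $X$ and $X'$ have isomorphic types.
\end{lemma}

\pfstep
Isolated points of $X$ correspond to the components of $L$ which are circles.
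Over a point with $b$ branches, $L$ is locally the product of $\R$ and $b$
discs glued at their centres. So the non-manifold locus of $L$ consists of the
fibres over the points with $b\geq2$. The preimages in
$\bigsqcup\widetilde L_i$ of a point of $L$ correspond to the local connected
components of the manifold locus at that point. Hence a homeomorphism of links
lifts to the $\widetilde L_i$, respecting the multibranch fibres and their
preimages. It preserves the labels by \eqref{H1}. The same argument applies to
a homeomorphism $V^\times\to V'^\times$. It remains to show that a
homeomorphism $\phi:V\to V'$ can be replaced by one which fixes the origin.

\step2
Suppose that $V$ is a topological manifold. Then $V^\times$ is a connected
manifold, so $X$ is a point or an irreducible curve with only unibranch points.
In the second case $L=\widetilde L_1$ is a homology sphere, and $m_1=1$ by
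\eqref{H1}. In both cases $V$ is linear, and we compose $\phi$ with a
translation.

\step3
Otherwise the non-manifold locus $\Sigma$ of $V$ consists of the origin and the
lines over the multibranch points. As $\phi(\Sigma)=\Sigma'$, we have
$\phi(0)=0$ unless $\Sigma$ and $\Sigma'$ are single lines. Suppose that they
are, and that $\phi(0)\neq0$. Then the germ $(V,0)$ is homeomorphic to the
product of $\R^2$ and several discs glued at their centres. So the closure of
each local component of $V\setminus\Sigma$ at $0$ is a germ of a 4-manifold
containing $\Sigma$. These closures are the germs of the irreducible
components of $V$. By homogeneity and Step 2, each irreducible component is a
plane containing $\Sigma$. Now compose $\phi$ with a translation along
$\Sigma$.
\epf

Suppose that $X$ is a connected curve. Let $\lambda_i\in K_1(L)$ be the image
of the K-orientation of the complex surface $\widetilde L_i\times\R_{>0}$. Let
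$f\in K_1(L)$ be the image of the K-orientation of a fibre $\C^*$ of $\pi$.
It does not depend on the fibre.

\begin{lemma}\label{class}
Let $X$ be a connected curve, and $\delta=\sum_i(1-g_i)-\chi(\calo_X)$. Then
\[
[V]=\sum_i\lambda_i-\delta f,
\]
and $f$ has order $m(X)$. Twisting the K-orientation of $\widetilde L_i$ by a
line bundle of degree $k$ on $\widetilde X_i$ replaces $\lambda_i$ by
$\lambda_i+kf$.
\end{lemma}

\pf
The cokernel of $\calo_X\to\bigoplus\calo_{\widetilde X_i}$ has length
$\delta$. In the Grothendieck group of $\widetilde X_i$, a line bundle of
degree $k$ differs from $\calo$ by a zero-cycle of degree $k$. Pulling these
relations back by $\pi$ and applying $\alpha$ gives both formulas. By the Gysin
sequence $H_2(X)\to H_0(X)\to H_1(L)$, the fibre has order $m(X)$ in
$H_1(L;\Z)$. Since $\dim L=3$, the Atiyah--Hirzebruch spectral sequence shows
that $H_1(L;\Z)$ injects into $K_1(L)$.
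\epf

\begin{theorem}\label{curves}
Let $\dim X,\dim X'\leq1$. Then $\T_V\cong\T_{V'}$ if and only if there is an
isomorphism between the types of $X$ and $X'$ such that
\[
\chi(\calo_Z)\equiv\pm\chi(\calo_{Z'})\pmod{m(Z)}
\]
for all corresponding one-dimensional connected components $Z$ and $Z'$. The
sign may depend on $Z$.
\end{theorem}

\pfstep
The condition in Corollary \ref{criterion} can be checked on each connected
component of $L$, and two oriented circles can always be matched. So let $X$
and $X'$ be connected curves.

Suppose that $h:L\to L'$ is a homeomorphism such that each lift
$\widetilde L_i\to\widetilde L'_i$ is homotopic to an orientation-preserving
diffeomorphism $h_i$ which sends fibres to fibres. Then $h_i$ acts on the
orientations of the fibre and of the base by the same sign $\varepsilon_i$.
The tangent bundle of $\widetilde L_i\times\R_{>0}$ is
$\pi^*T\widetilde X_i\oplus\C$, and the differential of $h_i$ is homotopic to
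a map which preserves this splitting. Thus, up to homotopy, $h_i$ preserves
the almost complex structure if $\varepsilon_i=1$ and conjugates it if
$\varepsilon_i=-1$. On a complex surface, conjugation twists the K-orientation
by the canonical bundle. Lemma \ref{class} gives
\[
h_*f=\varepsilon_if',\qquad
h_*\lambda_i=
\begin{cases}
\lambda_i'&\text{if }\varepsilon_i=1,\\
\lambda'_i+(2g_i-2)f'&\text{if }\varepsilon_i=-1.
\end{cases}
\]
If all the $\varepsilon_i$ are equal to $\varepsilon$, it follows that
\begin{equation}\label{difference}
h_*[V]-[V']=\bigl(\varepsilon\chi(\calo_X)-\chi(\calo_{X'})\bigr)f'.
\end{equation}
If both signs occur, then $2f'=0$, and \eqref{difference} holds with
$\varepsilon=1$.

\step2
Suppose that the types are isomorphic and
$\chi(\calo_{X'})\equiv\varepsilon\chi(\calo_X)$ modulo $m(X)$. Choose
diffeomorphisms $\widetilde X_i\to\widetilde X'_i$ of degree $\varepsilon$
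which match the preimages of the multibranch points. Since $m_i=m'_i$, they
lift to diffeomorphisms $h_i:\widetilde L_i\to\widetilde L'_i$ satisfying
$h_i(tx)=t^\varepsilon h_i(x)$ for $t\in S^1$. Using gauge transformations, we
can prescribe these lifts on the finitely many fibres over the multibranch
points. We choose them so that they descend to a homeomorphism $h:L\to L'$.
Then $h_*[V]=[V']$ by \eqref{difference}.

\step3
Conversely, let $h_*[V]=[V']$. By Lemma \ref{type}, $h$ induces an isomorphism
of types. Its lifts preserve orientation, as one sees from the image of $[V]$
in $H_3(L)$. We check that each lift is homotopic to a fibre-preserving
diffeomorphism.

If $g_i=0$, then $\widetilde L_i$ is the lens space $L(m_i,1)$. Each of its
orientation-preserving self-homeomorphisms is homotopic to the identity or to
complex conjugation (\cite{Bon}; for $S^3$ this is clear). If $g_i\geq1$, then
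$\widetilde L_i$ is aspherical and the fibre generates the centre of its
fundamental group. The induced isomorphism of surface groups is realized by a
diffeomorphism, by the Dehn--Nielsen theorem. This diffeomorphism preserves the
Euler class up to the sign by which $h$ acts on the centre, so it lifts to the
circle bundles. What remains is an automorphism which is trivial on the centre
and on the quotient. It is given by an element of $H^1(\widetilde X_i;\Z)$, and
is realized by a gauge transformation.

Thus \eqref{difference} applies. As $f'$ has order $m(X)$, we obtain the
congruence.
\epf

\begin{example}\label{cubics}
The twisted cubic in $\PP^3$ and the cuspidal cubic in $\PP^2\subset\PP^3$
both have link $L(3,1)$. The values of $\chi(\calo)$ are $1$ and $0$. Hence
their cones are homeomorphic and have non-isomorphic Toeplitz algebras.
\end{example}

\section{Cones over surfaces}

We need the following case of Barden's classification.

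\begin{theorem}[\cite{Bar}]\label{barden}
Let $M,M'$ be closed, oriented, simply connected smooth 5-manifolds with
torsion-free second homology. Every isomorphism $H_2(M;\Z)\to H_2(M';\Z)$
compatible with $w_2$ is induced by an orientation-preserving diffeomorphism.
\end{theorem}

\begin{definition}
Let $X\subset\PP^{d-1}$ be a smooth simply connected surface whose hyperplane
class $H$ is primitive. The {\bf level} $\ell(X)$ is the divisibility of
$c_1(X)$ in the free abelian group $H^2(X;\Z)/\Z H$. It is $0$ if $c_1(X)$ is
a multiple of $H$.
\end{definition}

The same number appears, for the same reason as below, in the classification
of almost contact structures on 5-manifolds (\cite{Gei}, \cite{Ham}).

\begin{theorem}\label{surfaces}
Let $X,X'$ be smooth simply connected projective surfaces with primitive
hyperplane classes. Then $\T_V\cong\T_{V'}$ if and only if $b_2(X)=b_2(X')$ and
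$\ell(X)=\ell(X')$.
\end{theorem}

\pfstep
The Euler class $-H$ of $L\to X$ is primitive, so $L$ is simply connected. The
Gysin sequence shows that $H_2(L;\Z)$ is free of rank $b_2(X)-1$ and that
$H^2(L;\Z)=H^2(X;\Z)/\Z H$. The class $c=c_1(V^\times)=\pi^*c_1(X)$ has
divisibility $\ell(X)$, and reduces to $w_2(L)$ modulo $2$.

\step2
Let $h_*[V]=[V']$. Comparing Chern characters with the help of (ii), we see
that $h$ preserves orientation and that $h^*c'=c$ rationally, hence
integrally. Therefore the levels agree, as do the Betti numbers.

\step3
If the levels and Betti numbers agree, there is an isomorphism
$H_2(L;\Z)\to H_2(L';\Z)$ which pulls $c'$ back to $c$. It is compatible with
$w_2$. By Theorem \ref{barden}, it comes from an orientation-preserving
diffeomorphism $h$. Since $H^2(L;\Z)$ has no $2$-torsion, a
$\mathrm{Spin}^c$-structure on $L$ is determined by its first Chern class. So
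$h$ matches the $\mathrm{Spin}^c$-structures coming from $V^\times$ and
$V'^\times$, and $h_*[V]=[V']$.
\epf

For instance, all K3 surfaces embedded by primitive line bundles have the same
Toeplitz algebra.

\begin{example}\label{quadrics}
Let $a,b\geq1$ be coprime. Embed $\PP^1\times\PP^1$ by $\calo(a,b)$ and, if
necessary, project it isomorphically to $\PP^5$. Let $V_{a,b}\subset\C^6$ be
the cone over the image. Birbrair, Fernandes, Sampaio and Verbitsky
\cite{BFSV} showed that such a cone has degree $2ab$ and that its link is
diffeomorphic to $S^2\times S^3$. The isomorphism $\Z^2/\Z(a,b)\to\Z$,
$(x,y)\mapsto bx-ay$, sends $c_1=(2,2)$ to $2(b-a)$. Thus the Toeplitz algebras
of the cones $V_{a,b}$ are classified by $|a-b|$.
\end{example}

If cusps are allowed, one dimension can be saved.

\begin{proposition}\label{five}
For $a\geq2$, let $X_a\subset\PP^4$ be the image of the map $\nu$ sending
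$([s:t],[u:v])\in\PP^1\times\PP^1$ to
\[
[z_0:\dots:z_4]=[\,s^au: s^{a-1}tu: t^au+s^{a-1}tv: s^av: t^av\,].
\]
The cones $V_a\subset\C^5$ over the $X_a$ have links homeomorphic to
$S^2\times S^3$, and their Toeplitz algebras are pairwise non-isomorphic.
\end{proposition}

\pfstep
The five sections of $\calo(a,1)$ have no common zero. The line $E=\{s=0\}$ is
the preimage of $\{z_0=z_3=0\}$, and it is embedded by $[0:0:u:0:v]$. On the
chart $s=1$ we have $[u:v]=[z_0:z_3]$. Further, $t=z_1/z_0$ if $u\neq0$, and
$t=z_2/z_3$ if $u=0$. Thus $\nu$ is injective. It is an immersion outside $E$:
this is clear where $u\neq0$, and at $u=0$, $v=1$ the functions $u$ and
$t^au+t$ are local coordinates. In particular the link $L$ of $V_a$ is
homeomorphic to the link of $V_{a,1}$, which is $S^2\times S^3$.

\step2
Consider a point of $E$ with $uv\neq0$, in the chart $t=v=1$. Put $q=s^{a-1}$.
Then $z_1=qu$ and $z_2=u+q$, and the map $(u,q)\mapsto(z_1,z_2)$ is invertible
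near our point. Since $z_3=s^a$ and $z_0=z_3u$, the surface $X_a$ is locally
the product of a line and the cusp $s\mapsto(s^{a-1},s^a)$. So the sheaf
$\nu_*\calo/\calo_{X_a}$, which is supported on $\nu(E)$, has generic length
$\delta=(a-1)(a-2)/2$. In the Grothendieck group we get
\[
[\calo_{X_a}]=\nu_*\bigl([\calo]-\delta[\calo_E]\bigr)+(\text{a zero-cycle}).
\]

\step3
By (i) and (ii), the component of $\ch[V_a]$ in $H_3(L;\Q)$ is Poincar\'e dual,
up to sign, to the pull-back of $\frac12c_1-\delta[E]=(1-\delta,1)$. Under the
isomorphism $H^2(L;\Z)\cong\Z$ of Example \ref{quadrics}, this class is
\[
1-\delta-a=-a(a-1)/2 .
\]
By Corollary \ref{criterion}, its absolute value is an invariant of
$\T_{V_a}$.
\epf

\section{Topological invariance of Toeplitz algebras}

Cones with homeomorphic links are homeomorphic. Hence parts (b)--(d) of the
following theorem, our main result, answer the question of \cite{DRS} in the
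negative, while part (a) gives the exact range in which the answer is positive.

\begin{theorem}\label{main}
Consider homogeneous varieties in $\C^d$.
\begin{itemize}
\item[(a)] If $d\leq3$, two such varieties are homeomorphic if and only if their
Toeplitz algebras are isomorphic.
\item[(b)] If $d=4$, the varieties whose links are homeomorphic to a given
space have finitely many Toeplitz algebras up to isomorphism. For every $k$,
there are $k$ irreducible varieties with homeomorphic links and pairwise
non-isomorphic Toeplitz algebras.
\item[(c)] If $d\geq5$, there are infinitely many irreducible varieties with
link homeomorphic to $S^2\times S^3$ and pairwise non-isomorphic Toeplitz
algebras.
\item[(d)] If $d\geq6$, the varieties in (c) can be chosen smooth away from the
origin, and equivalent to each other under bi-Lipschitz homeomorphisms of
$\C^d$. Moreover, each of these Toeplitz algebras is shared by varieties of
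arbitrarily large degree.
\end{itemize}
\end{theorem}

\pfstep
We prove (a). The varieties $\{0\}$ and $\C^3$ are singled out by their
dimension, and the first has Toeplitz algebra $\C$. By Corollary
\ref{criterion}, it remains to consider homeomorphic cones $V,V'$ with bases
$X,X'\subset\PP^2$ of dimension at most one. Their types are isomorphic by
Lemma \ref{type}. The one-dimensional part of $X$, if there is one, is a
connected plane curve of degree $m=\sum m_i$, with $\chi(\calo)=m(3-m)/2$. The
same holds for $X'$ with the same $m$. Theorem \ref{curves} gives
$\T_V\cong\T_{V'}$.

\step2
Let $V\subsetneq\C^4$ be a cone. We claim that $\ch[V]$ is the sum of the
fundamental homology classes of the links of the irreducible components of
$V$. Let $Y$ be the union of the two-dimensional components of $X$, let $X_i$
be the one-dimensional components, and $y_j$ the isolated points. The map
\[
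\calo_X\longrightarrow\calo_Y\oplus\bigoplus_i\calo_{\widetilde X_i}
\oplus\bigoplus_j\calo_{y_j}
\]
is injective. Its cokernel has finite length and is supported on the curves
$X_i$, so it contributes a torsion class to $[V]$ by Lemma \ref{class}.

The cone over $Y$ has a reduced equation $p:\C^4\to\C$. By (iii), its class is
dual to the pull-back by $p$ of the Bott class of $(\C,\C\setminus0)$. The Chern
character is therefore the fundamental cycle. The same holds for
$\widetilde X_i$ by (ii), because $H^2(\widetilde X_i;\Q)$ pulls back to zero
on $\widetilde L_i$. It is obvious for $y_j$. This proves the claim.

\step3
A point where $L$ is a topological manifold lies on only one irreducible
component, since a closed subset of real codimension at least two cannot
disconnect a manifold. The smooth points of $L$ on a given component form a
connected dense subset of its link. Therefore the links of the irreducible
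components are the closures of the connected components of the manifold locus.
A homeomorphism matches them, and matches their fundamental classes up to sign.

Fix $V$. For each cone $V'\subset\C^4$ with link homeomorphic to $L$, choose a
homeomorphism $h:L'\to L$. By Step 2, $\ch h_*[V']$ takes finitely many values.
The group $K_1(L)$ is finitely generated, so $h_*[V']$ also takes finitely many
values. Corollary \ref{criterion} gives the first assertion of (b).

\step4
Let $m=2k+3$. For $1\leq\delta\leq k$, let $C_\delta\subset\PP^3$ be the image
of $\PP^1$ under
\[
t\longmapsto[\,1:t^2:t^{2\delta+1}+t^{m-1}:t^m\,].
\]
As $m$ is odd, this map is injective, and the affine part of $C_\delta$ has
coordinate ring $\C[t^2,t^{2\delta+1}]$. At $t=\infty$ the ratio of the last two
coordinates is a local parameter. Thus $C_\delta$ has degree $m$ and link
$L(m,1)$, and $\chi(\calo_{C_\delta})=1-\delta$. The numbers $0,-1,\dots,1-k$
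are distinct up to sign modulo $m$. Theorem \ref{curves} completes the proof of
(b).

\step5
Part (c) is Proposition \ref{five}. For (d), take the cones
$V_{1,k+1}\subset\C^6$, $k\geq1$, of Example \ref{quadrics}. Their Toeplitz
algebras are pairwise non-isomorphic. Their links are smoothly embedded copies
of $S^2\times S^3$ in $S^{11}$. For $n\geq2$, any two embeddings of a closed
connected $n$-manifold in $\R^{2n+1}$ are isotopic \cite{Wu}. So a
diffeomorphism of $S^{11}$ carries any one of these links to any other. Its
radial extension is a bi-Lipschitz homeomorphism of $\C^6$ matching the cones,
and we take its product with the identity of $\C^{d-6}$. Finally, for every $a$
coprime to $k$, the cone $V_{a,a+k}$ has the same Toeplitz algebra as
$V_{1,k+1}$, and has degree $2a(a+k)$.
\epf

\begin{remark}
Parts (a) and (d) and Example \ref{cubics} use Theorem \ref{AD} only in the
cases proved in \cite{GW} and \cite{EE}. In particular, the threshold $d\leq3$
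does not depend on the preprints \cite{BD,DFT}. We do not know whether there
are counterexamples in $\C^5$ which are smooth away from the origin.
\end{remark}

\end{document}
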